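# Energy Drift and Brownian Limits in the Neptune–Triton Problem Without Computer Assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capiński and Gidea proved a four-part theorem on the energy in the planar elliptic restricted three-body problem with the Neptune–Triton parameters. It asserts (i) drift in time $O(1/\varepsilon)$, (ii) symbolic dynamics, (iii) a bound on the Hausdorff dimension, and (iv) convergence to any stopped Brownian motion with drift. Their proof is computer assisted. We prove the same theorem, with the same constants, by hand. Statements (i)–(iii) hold on an explicit open set of escaping orbits. For (iv) we steer the energy with two families of nearly parabolic orbits. The numerical work consists of a few elementary integrals and a table of fifteen rows.

## 1 Introduction

### 1.1 Motivation

Arnold diffusion is hard to establish when the masses and the energy are prescribed. Theorem 1 of [CG] does this for the Neptune–Triton system. Its proof validates more than a thousand chains of windows, each of 50 to 74 maps, in about 52 hours of processor time. We know of no other proof. Our purpose is to give one that can be checked with a pocket calculator.

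### 1.2 Brief description of the main results

The theorem has two parts of different depth.

Its first three statements concern the circular energy evaluated in pulsating coordinates, and they do not restrict where the orbits lie. Along escaping orbits the pulsation makes this function oscillate with growing amplitude. This gives the three statements in a stronger form.

The fourth statement excludes such oscillations and needs a true diffusion mechanism, though only as $\varepsilon\to0$. We show that the energy of bounded orbits can follow any prescribed continuous path.

### 1.3 Methodology

At the given energy, a parabolic orbit passes just outside the orbit of Triton. We use the two symmetric passages, with Triton in conjunction or in opposition at pericenter. Both advance the axis of the parabola, and they change the energy with opposite signs. Choosing between them steers the energy.

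Far from the primaries the circular problem preserves the order of the pairs $(r,\dot r)$. This lets us join passages by propagating monotone arcs. No invariant manifold theorem or shadowing lemma is needed.

### 1.4 Related works

Diffusion along two homoclinic channels to parabolic infinity is due to Delshams, Kaloshin, de la Rosa and Seara [DKRS] and to Guardia, Paradela and Seara [GPS]. Both papers require large angular momentum, and [DKRS] also requires a sufficiently small mass ratio, so neither applies here. Pan and Sari [PS] studied the energy change in such passages to first order in the mass ratio. Chaos from long excursions goes back to Sitnikov, Alekseev and Moser; see [M, LS].

Steering a slow variable by switching between two motions is the idea of [Mo, GT, BDG]. Our arcs are a version of the discs of [CG], and we also take from [CG] the idea of selecting initial conditions to fit a given process.

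Capiński and Wodka [CW] give a computer assisted proof of a weaker result for the Sun–Jupiter system. Diffusion limits with dynamically determined coefficients are obtained in [GKMR], under numerically checked hypotheses. We use no result of these papers.

## 2 Statement of the main theorem

### 2.1 Model

Let $\nu=1-\mu$. In rotating and pulsating coordinates, with the true anomaly $\theta$ as time, the Hamiltonian is
$$H_\varepsilon=\frac{(P_X+Y)^2+(P_Y-X)^2}{2}-\frac{1}{1+\varepsilon\cos\theta}\Big(\frac{X^2+Y^2}{2}+\frac{\nu}{r_1}+\frac{\mu}{r_2}\Big).$$
Here $r_1,r_2$ are the distances to $(\mu,0)$ and $(\mu-1,0)$. Let $\Phi^\varepsilon_t$ be the flow in the five-dimensional extended phase space. We fix
$$\mu=2.089\cdot10^{-4},\quad \varepsilon_0=1.6\cdot10^{-5},\quad h_0=-1.5050906397016,$$
$$C=10^{-6},\quad T=\tfrac14,\quad \eta=10^{-2},\quad I=H_0-h_0 .$$

### 2.2 Main theorem

**Theorem 1.** *Statements (1)–(3) hold for every $\varepsilon\in(0,\varepsilon_0]$.*

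1. *(Diffusing orbits) There are $z$ and $t\in(0,T/\varepsilon)$ with $I(\Phi^\varepsilon_t z)-I(z)>C$. Such points $z$ form a set of infinite measure, both in the extended phase space and in the section $\{Y=0\}$.*
2. *(Symbolic dynamics) For every sequence $I^n\in[0,C]$ there are $z$ and increasing times $t^n>0$ with $|I(\Phi^\varepsilon_{t^n}z)-I^n|<\eta\varepsilon$ for all $n$.*
3. *(Hausdorff dimension) The set of points $z$ as in (2) has Hausdorff dimension $5$.*
4. *(Stochastic behavior) Let $\gamma>3/2$, $X_0\in(0,C)$, $\bar\mu\in\mathbb R$ and $\bar\sigma>0$. For $t\in[0,1]$ put*
$$X^0_t=X_0+\bar\mu t+\bar\sigma W_t,\qquad X^\varepsilon_t(z)=I(\Phi^\varepsilon_{t\varepsilon^{-\gamma}}z),$$
*where $W_t$ is standard Brownian motion. Let $\tau$ be the exit time of a path from $(0,C)$. There are sets $\Omega_\varepsilon$, $0<\varepsilon\le\varepsilon_0$, of finite positive measure such that, under normalized Lebesgue measure on $\Omega_\varepsilon$, $X^\varepsilon_{t\wedge\tau}\to X^0_{t\wedge\tau}$ in distribution on $C[0,1]$ as $\varepsilon\to0$.*

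**Remark.** This contains [CG, Theorem 1]. There the measure bound is exponentially small, the levels $I^n$ must be separated, and the dimension is shown to exceed $4$.

The construction in [CG] also places its orbits near a Lyapunov orbit and its homoclinic loop. That is not part of their statement, and we do not recover it. Our orbits in (1)–(3) escape, and their energy change is an effect of the pulsating frame. Our bounded diffusing orbits are those of Theorem 3, where the threshold for $\varepsilon$ is not explicit.

## 3 Tools

### 3.1 Inertial coordinates

Put $k=\sqrt{1-\varepsilon^2}$, $\rho=k^2/(1+\varepsilon\cos\theta)$, $p=\rho e^{i\theta}$ and $q=-p\,(X+iY)$. From now on a dot is the derivative in physical time $t$, with $\dot\theta=k/\rho^2$ and $\theta(0)=0$. Then $\dot\rho=\varepsilon\sin\theta/k$ and (see [S])
$$\ddot q=\nabla U,\qquad U=\frac{\nu}{|q+\mu p|}+\frac{\mu}{|q-\nu p|}.$$
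We write
$$v=\dot q,\quad r=|q|,\quad x=1/r,\quad \psi=\arg q-t,$$
$$L=q\wedge v,\quad E=\tfrac12|v|^2-U,\quad J=E-L.$$
Since $P_X+iP_Y=-e^{-i\theta}(\rho v-\dot\rho q)/k$, we have
$$H_0=\frac{|\rho v-\dot\rho q|^2}{2k^2}-\frac Lk-\rho U. \tag{1}$$
On compact sets without collisions, $H_0=J+O(\varepsilon)$ and
$$\dot J=-\dot\rho\,U_\rho+(\dot\theta-1)U_\psi=\varepsilon\,(2U_\psi\cos t-U_\rho\sin t)+O(\varepsilon^2). \tag{2}$$

### 3.2 Bounds on the potential

Let $\varepsilon=0$ and $x<1$. Then $U=x(1+W)$ and $U_\rho=x^2W_x$, where
$$W=\mu\,g(\nu x,\psi)+\nu\,g(\mu x,\psi+\pi),\qquad g(\xi,\psi)=(1-2\xi\cos\psi+\xi^2)^{-1/2}-1-\xi\cos\psi. \tag{3}$$

**Lemma 1.** *With $w=1/(1-x)$, and for every $t$,*
$$|W|\le\mu x^2w,\qquad |W+xW_x|\le\mu x^2(2w+w^2)\le\mu\min(1,\tfrac32x)(w^2-1),$$
$$|W_\psi|\le\mu x(w^2-1),\qquad |W_{\psi\psi}|\le\mu x(w^3-1),\qquad |xW_x\cos t+2W_\psi\sin t|\le\sqrt3\,\mu x(w^2-1),$$
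$$|\nabla U_\psi|\le2\mu x^3(w^3-1),\qquad \|D^2U\|\le2x^3\big(1+\mu(w^3-1-3x)\big).$$

**Proof.** We have $W=\sum_{l\ge2}c_lx^lP_l(\cos\psi)$ with $|c_l|\le\mu$. The Legendre polynomials satisfy $P_l(\cos\psi)=\sum_{j\le l}p_j\cos j\psi$, where $p_j\ge0$, $\sum p_j=1$ and $\sum j^2p_j=l(l+1)/2$.

By Cauchy–Schwarz, $(\partial_\psi P_l)^2\le\frac12l(l+1)(1-P_l^2)$. Hence $l^2P_l^2+4(\partial_\psi P_l)^2\le3l^2$. All bounds but the last now follow term by term.

For the last, expand $\|D^2U\|\le2\nu|q+\mu p|^{-3}+2\mu|q-\nu p|^{-3}$ in $x$. The linear terms cancel, and the coefficients of $|1-xe^{i\psi}|^{-3}$ are dominated by those of $w^3$. ∎

## 4 Master theorems

### 4.1 Master theorem for homoclinic orbits

Let $\mathcal J=[-1.5051,-1.505]$, whose interior contains $h_0+[-C,2C]$. An orbit of the circular problem with $\dot r(0)=0$ and $\psi(0)=\psi_0\in\{0,\pi\}$ is symmetric under time reversal. We say that it is at *conjunction* if $\psi_0=0$ and at *opposition* if $\psi_0=\pi$.

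**Theorem 2.** *There is a compact family $\mathcal H$ of symmetric orbits with $J\in\mathcal J$, containing both types on every level, with the following properties.*

- **(H1)** *For $t>0$ we have $\dot r>0$ and $r\to\infty$. Uniformly on $\mathcal H$, $\dot r^2=2x+O(x^2)$.*
- **(H2)** *Let $\pi+a$ be the polar angle swept for $t>0$, and let $M=\int_0^\infty(U_\rho\cos t+2U_\psi\sin t)\,dt$. Then $a<0.06$, and both $a$ and $M$ are positive, bounded, and bounded away from zero.*
- **(H3)** *Every solution of $\ddot V=D^2U\,V$ along the orbit is $O(r^2)$. If it has $\delta J=0$, and $\delta L\to0$ as $t\to\pm\infty$, then it is a multiple of $iq-\dot q$, the direction of the flow in the rotating frame.*

The proof is in Section 6.

### 4.2 Master theorem for shadowing energy paths

**Theorem 3.** *Let $\gamma>1$, $d>0$, and let $\varphi:[0,1]\to[-C,2C]$ be continuous. For all sufficiently small $\varepsilon>0$, the open set*
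$$O_\varepsilon(\varphi,d)=\Big\{z:\ \sup_{t\in[0,1]}|I(\Phi^\varepsilon_{t\varepsilon^{-\gamma}}z)-\varphi(t)|<d\Big\}$$
*is nonempty.*

The proof is in Sections 7 and 8.

## 5 Proof of the main theorem

### 5.1 Escaping orbits

Consider the open set
$$\mathcal O=\{r>100,\ \dot r>1,\ |v|<1.1,\ L>3\},\qquad\theta\text{ arbitrary}.$$
For fixed $\theta$, the change to $(q,v)$ is linear with constant determinant, so $\mathcal O$ has infinite measure. The same holds for its trace on $\{Y=0\}$, where $X$ is unbounded. This remains true with $I$ as a coordinate in place of $P_Y$, since $|\partial I/\partial P_Y|=|P_Y-X|>1$ there.

For $r\ge100$ we have $|\ddot q|\le1.03/r^2$, $\ddot r\ge-|\ddot q|$ and $|\dot L|\le2.1\mu/r^2$. As long as $\dot r\ge\frac12$, an orbit from $\mathcal O$ has $\int r^{-2}dt\le0.02$. Therefore, for all future times,
$$\dot r>0.979,\qquad |v|<1.121,\qquad |L-L(0)|<10^{-5},\qquad 0<\rho U<0.011 .$$

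**Proof of (1).** Start in $\mathcal O$ with $r=r_0$. Initially $|\rho v-\dot\rho q|\le1.11+\varepsilon r_0/k$.

Let $\theta$ advance by an amount in $[0.245/\varepsilon,\,0.245/\varepsilon+2\pi]\subset(0,T/\varepsilon)$, ending at $3\pi/2$ modulo $2\pi$. Then $r\ge r_0+0.239/\varepsilon$ and $\dot\rho=-\varepsilon/k$, so
$$|\rho v-\dot\rho q|\ge\rho\dot r+\varepsilon r/k\ge1.21+\varepsilon r_0/k .$$
By (1), $I$ has increased by more than $0.1$. ∎

**Proof of (2) and (3).** Follow any orbit from $\mathcal O$. When $\theta\in\pi\mathbb Z$ we have $\dot\rho=0$, and (1) gives $H_0<-2.3$, so $I<0$. Along the times with $\theta\in\pi/2+\pi\mathbb Z$ we have $|\dot\rho q|\to\infty$, so $I\to+\infty$.

Thus $I$ takes every value in $[0,C]$ at arbitrarily late times. We can choose increasing $t^n$ with $I(\Phi^\varepsilon_{t^n}z)=I^n$. The set in (3) contains $\mathcal O$, so its dimension is $5$. ∎

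### 5.2 Stochastic behavior

**Proof of (4).** Let $\tilde X=\max(-C,\min(2C,X^0))$. The path space is separable. So for each $n$ there is a finite list $\varphi_{n,i}:[0,1]\to[-C,2C]$ of continuous paths, possibly with repetitions, whose uniform distribution is within $1/n$ of the law of $\tilde X$ in the Prokhorov metric.

By Theorem 3, choose $\varepsilon_n\downarrow0$ so that all the sets $O_\varepsilon(\varphi_{n,i},1/n)$ are nonempty for $\varepsilon\le\varepsilon_n$. For $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$, let $\Omega_\varepsilon$ be a union of disjoint balls of equal volume, one in each of these sets. For $\varepsilon>\varepsilon_1$ take a ball in $\mathcal O$.

For $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$, the law of $X^\varepsilon$ is within $2/n$ of that of $\tilde X$. Hence $X^\varepsilon\to\tilde X$ in distribution.

Almost every path of $\tilde X$ either stays in $(0,C)$ or leaves $[0,C]$ immediately after $\tau$. The stopping map is continuous at such paths. The continuous mapping theorem gives $X^\varepsilon_{t\wedge\tau}\to\tilde X_{t\wedge\tau}=X^0_{t\wedge\tau}$. ∎

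## 6 Existence of homoclinic orbits

In this section $\varepsilon=0$ and $J=-G\in\mathcal J$, so that $E=L-G$. Put $b=G^{-2}\in[0.44143,0.4415]$. Let $f$ be the polar angle measured from pericenter, and let a prime denote $d/df$. The equations of motion are
$$t'=\frac1{Lx^2},\qquad LL'=\frac{W_\psi}{x},\qquad x''+x=L^{-2}+F,\qquad F=\frac{W+xW_x-x'W_\psi/x}{L^2}. \tag{4}$$
We compare with the Kepler parabola
$$\bar x=b(1+\cos f),\qquad \bar t=\tfrac12G^3\big(\tan\tfrac f2+\tfrac13\tan^3\tfrac f2\big).$$
For a symmetric orbit with $x(0)=x_0$, variation of constants gives
$$|x-\bar x|\le|x_0-2b|+\int_0^f|F|+\sup|L^{-2}-b|\int_0^f|\sin| . \tag{5}$$
The same bound holds for $|x'-\bar x'|$, with $\cos$ in place of $\sin$.

We use the barrier $\hat x=0.461+0.431\cos f$. For $w=1/(1-\hat x)$,
$$\int_0^{3.2}w\,df<9.8,\qquad\int_0^{3.2}w^2df<50.1,\qquad\int_0^{3.2}w^3df<339.3 . \tag{6}$$
Indeed, over $[0,\pi]$ these integrals are $\pi\Delta^{-1/2}$, $\pi\alpha\Delta^{-3/2}$ and $\pi(\alpha^2+\beta^2/2)\Delta^{-5/2}$, with $\alpha=0.539$, $\beta=0.431$ and $\Delta=\alpha^2-\beta^2$.

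### 6.1 Shooting

Fix $\psi_0$ and choose $L(0)=L_0$ with $|L_0-G|\le0.007$. Then $x_0$ must be a zero of
$$e(x)=\tfrac12L_0^2x^2-x(1+W)-(L_0-G).$$
By Lemma 1,
$$|e(2b)|\le0.177\,|L_0-G|+|xW|_{x=2b}<0.00247, \tag{7}$$
and $e_x>0.95$ for $|x-2b|\le0.003$. So there is a unique zero with $|x_0-2b|\le0.0026$, and $\ddot r(0)=x_0^2e_x>0$.

Follow the orbit while $\dot r>0$, $f\le3.2$ and $x\le\hat x$. Lemma 1 and (6) give $|L^2-L_0^2|\le94\mu$. Consequently
$$|L-L_0|\le0.0066,\qquad |L^{-2}-b|\le0.0081,$$
$$\int|F|\le\frac{\mu}{2.224}\Big(47+\int_0^{0.886}(w^2-1)\,dx\Big)<0.0051 .$$
By (5), $x\le\bar x+0.0077+0.0081\int_0^f|\sin|<\hat x$, so the barrier is never reached. At $f=3.2$ we would have $x'>0.0257-0.0244>0$, which contradicts $\dot r>0$. Hence $f<3.2$ throughout, and either $\dot r$ returns to zero or $r\to\infty$.

At a first return we have $\ddot r\le0$, so $L^2x\le1.02$ and $E=x(\frac12L^2x-1-W)<-0.48x$. Since $E\ge-0.0136$, this forces $x<0.03$ and $\ddot r<0$. Returning is therefore an open condition, and it requires $E<0$.

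Escaping with $\lim E>0$ is also an open condition, since $\frac12\dot r^2-1.01x$ increases along outgoing orbits at large $r$.

For $L_0=G+0.007$ we have $E\ge0.0004$ throughout, so the orbit escapes in this way. For $L_0=G-0.007$ we have $E\le-0.0004$, so it returns. By connectedness, some $L_0$ gives $r\to\infty$ and $E\to0$.

Let $\mathcal H$ consist of all these orbits, over all $G$ and $\psi_0$. Its complement among the initial data is open, so it is compact. On $\mathcal H$ we have $L\to G$, and therefore
$$|L-G|\le0.0066,\qquad|L^{-2}-b|\le0.0039,\qquad x\le\hat x,\qquad|x'-\bar x'|\le0.016 . \tag{8}$$

The Kepler energy $E_K=\frac12|v|^2-x$ tends to zero and satisfies $dE_K=(W+xW_x)\,dx+xW_\psi\,df$. Since $x$ decreases and $w\le9.26$,
$$|E_K|\le\mu x^3\Big(w+\int(w+w^2)\,df\Big)\le70\mu x^3. \tag{9}$$
This proves (H1).

### 6.2 Estimates of the integrals

The limiting value of $f$ is $\pi+a<3.2$, and there $x=x'=0$. Multiply the last equation of motion in (4) by $\cos f$ and integrate by parts. With $\sigma=2L^{-2}\sin f-x'\cos f$ and $\Theta=-\int_0^\infty U_{\psi\psi}\,dt$, we obtain the exact formulas
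$$\Theta=\mu\int\frac{A_1}{L}df,\qquad M=\mu\int\frac{A_2}{L}df,\qquad b\sin a=\mu\int\frac{A_3}{L^2}df, \tag{10}$$
where the integrals are over $[0,\pi+a]$ and
$$\mu A_1=-\frac{W_{\psi\psi}}x,\qquad \mu A_2=W_x\cos t+\frac{2W_\psi}{x}\sin t,\qquad \mu A_3=(W+xW_x)\cos f+\sigma\frac{W_\psi}x .$$
Put also $K=\int_0^\infty r^2|\nabla U_\psi|\,dt$.

**Lemma 2.** *On $\mathcal H$ we have $M>\mu/100$ and $\sin a>\mu/100$. At conjunction, $\Theta>0.008$ and $K<0.112$. At opposition, $\Theta>0.11\mu$ and $K<22\mu$.*

The proof is in the Appendix. Since $-\pi<a<0.06$, and $M$ is bounded by Lemma 1, this gives (H2).

### 6.3 Nondegeneracy

Put $u=r^2-0.27$. By (9) and Lemma 1,
$$\ddot u=4E_K+2x-2x(W+xW_x)\ge2x(1-0.052x^2),\qquad\|D^2U\|\le2x^3(1+0.21x^2).$$
Hence $\ddot u\ge\|D^2U\|u$. Moreover $\dot u(0)=0$, $1<u(0)<1.03$, and
$$\int_0^\infty\frac{dt}{u^2}\le\frac{\int_0^{3.2}\hat x^2df}{1.498\,(1-0.27\cdot0.892^2)^2}<1.04 .$$

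Suppose that $\ddot V=D^2U\,V+N(t)$. By Picard iteration, $|V|$ is bounded by the solution of $\ddot z=(\ddot u/u)z+|N|$ with initial data $|V(0)|,|\dot V(0)|$. This equation reads $\frac d{dt}\big(u^2\frac d{dt}\frac zu\big)=u|N|$, so
$$\frac{|V(t)|}{u(t)}\le|V(0)|+1.04\Big(1.03\,|\dot V(0)|+\int_0^tu|N|\Big). \tag{11}$$
In particular, variations are $O(r^2)$. Since $\delta\dot L=\nabla U_\psi\cdot V$, the limits $\ell^\pm(V)=\lim_{t\to\pm\infty}\delta L$ exist.

Modulo $iq-\dot q$, a variation with $\delta J=0$ can be normalized by $\delta\dot r(0)=0$. It is then determined by $(\delta L(0),\delta\psi(0))$. Let $V_s$ and $V_a$ correspond to $(1,0)$ and $(0,1)$. By reversibility, $\ell^-(V_s)=\ell^+(V_s)$ and $\ell^-(V_a)=-\ell^+(V_a)$. It suffices to show that both numbers are nonzero.

For $V_s$, the condition $\delta J=0$ gives $\delta r(0)=(Lx^2-1)/\ddot r\in(0,0.3)$. The velocity varies by $x-Lx^2\delta r\in(0,1)$. So (11) gives $|V_s|\le2.1u$, and $|\ell^+(V_s)-1|\le2.1K<1$.

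Write $V_a=iq+V_1$. Then $V_1$ has zero initial data and $\ddot V_1=D^2U\,V_1+\nabla U_\psi$. By (11) and Lemma 2,
$$|\ell^+(V_a)+\Theta|=\Big|\int_0^\infty\nabla U_\psi\cdot V_1\,dt\Big|\le1.04\,\frac{K^2}2<\Theta .$$
This proves (H3), and with it Theorem 2. ∎

## 7 Propagation of arcs

### 7.1 Monotonicity far from the primaries

Let $\varepsilon=0$, $J\in\mathcal J$ and $y=\dot r$. For large $R$, consider the region $\mathcal F=\{r\ge R,\ |y|\le1\}$. Solve the Jacobi relation for the bounded branch $L(r,y,\psi,J)$, and use $s=-\psi$ as time. Then
$$\frac{dr}{ds}=L_y,\qquad\frac{dy}{ds}=-L_r,\qquad\frac{df}{ds}=\frac{Lx^2}{1-Lx^2},$$
$$L_y=\frac y{1-Lx^2},\qquad L_r=x^2+O(x^3),\qquad L_{rr}=-2x^3+O(x^4),\qquad L_{ry}=O(x^3).$$
Thus $y$ strictly decreases, and along any orbit segment in $\mathcal F$,
$$\int x^2ds\le2|\Delta y|\le4. \tag{12}$$
It follows that $L$, and hence $y^2$, changes by $O(1/R)$. An orbit starting with $|y|\le\frac12$ can therefore leave $\mathcal F$ only through $r=R$.

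Variations in this subsection are taken at fixed $s$ and $J$, and $s=0$ denotes any initial time.

**Lemma 3.** *There are $\kappa,B>0$ with the following properties in $\mathcal F$.*

- *(a) Let $(\delta r,\delta y)\ne0$ be a variation or a difference of two solutions, with $\delta r(0),\delta y(0)\ge0$. Then both components are positive for $s>0$, and*
$$\delta y(s)\ge\kappa\,\delta y(0),\qquad\delta r(s)\ge\kappa\big(\delta r(0)+s\,\delta y(0)\big).$$
- *(b) For a variation as in (a) and $S\ge1$, both $\delta y(S)$ and $|\delta t(S)-\delta t(0)|$ are at most $\frac B2\delta r(S)$.*
- *(c) A variation with $\delta r\,\delta y\le0$ for all $s\ge0$ is bounded.*

**Proof.** The variational matrix is $\begin{pmatrix}L_{ry}&L_{yy}\\-L_{rr}&-L_{ry}\end{pmatrix}$. For differences, average it over the segment joining the two solutions. The off-diagonal entries are positive, $L_{yy}\ge\frac12$, and the diagonal entries have uniformly bounded integrals by (12). This gives (a) and (c).

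For $s\le S-1$, part (a) gives $\delta r(s)+\delta y(s)\le\delta r(S)/\kappa$. Since the matrix is bounded, such a bound holds on all of $[0,S]$. Finally, $t-f-s$ is constant and the variation of $df/ds$ is $O(x^2)(\delta r+\delta y)$. So (12) gives (b). ∎

### 7.2 Passage near the primaries

Let $\Pi=\{\psi\in2\pi\mathbb Z\}$. For $\lambda\in\mathcal H$ and a large integer $m$, let $z_\lambda^\mp=(r_\lambda^\mp,y_\lambda^\mp)$ be the incoming and outgoing points of $\lambda$ at which the lifted angle $\psi$ equals $\pm2\pi m$. We take $m$ so large that $r^\mp_\lambda\ge2R$.

**Lemma 4.** *For all large $m$ and all $\lambda\in\mathcal H$, the derivative of the transition map from $z_\lambda^-$ to $z_\lambda^+$ sends $\{\delta r\,\delta y\ge0\}\setminus\{0\}$ into $\{\delta r\,\delta y>0\}$.*

**Proof.** Otherwise there are $m_n\to\infty$, orbits $\lambda_n$, and variations with $\delta r\,\delta y\ge0$ at $z^-_{\lambda_n}$ and $\delta r\,\delta y\le0$ at $z^+_{\lambda_n}$. By Lemma 3(a), the first inequality persists until the orbit leaves $\mathcal F$. The second holds from its reentry up to $z^+_{\lambda_n}$.

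Normalize the variations at pericenter and pass to a limit. We obtain a nontrivial variation along an orbit of $\mathcal H$ with $\delta r\,\delta y\ge0$ for $s\ll0$ and $\delta r\,\delta y\le0$ for $s\gg0$. By Lemma 3(c) and reversibility it is bounded at both ends. Hence $\delta L=L_r\delta r+L_y\delta y\to0$ at both ends.

Passing from fixed $s$ to fixed $t$ changes $\delta L$ by $O(\dot L\,\delta\psi)=O(x^3r)$, which tends to zero. This contradicts (H3). ∎

### 7.3 Admissible arcs

Now allow $\varepsilon\ge0$. On the distant part of $\Pi$ use the coordinates $(r,y,J,t)$, with $t\in\mathbb R$. Note that $t\equiv\arg q \pmod{2\pi}$ on $\Pi$. Let $h_\lambda$ be the value of $J$ on $\lambda$, and put $\zeta_\lambda=M/\sin a>0$.

**Definition.** An arc in $\Pi$ is *admissible for $\lambda$* if it is a $C^1$ graph over $|r-r_\lambda^-|\le\delta$ with
$$0\le\frac{dy}{dr}\le B,\qquad\Big|\frac{dt}{dr}\Big|\le B,\qquad\Big|\frac{dJ}{dr}\Big|\le\sqrt\varepsilon,$$
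and if at its midpoint $|y-y_\lambda^-|\le\delta'$ and $|J-h_\lambda|\le\varepsilon^{1/4}$.

**Lemma 5.** *Given $\omega>0$, one can choose $m$, $\delta<\min(\frac14,\frac{\omega}{2B})$ and $\delta'$ so that the following holds for all small $\varepsilon$.*

*Let $\mathcal C$ be admissible for $\lambda$, and let $\lambda'\in\mathcal H$ satisfy $|J-h_{\lambda'}|\le\frac12\varepsilon^{1/4}$ on $\mathcal C$. Then the flow carries a subarc of $\mathcal C$ onto an arc admissible for $\lambda'$. The orbits stay in a fixed compact set without collisions, and their transit times lie between two positive constants.*

*The initial and final coordinates satisfy*
$$|\tilde t-t-2a|\le\omega\pmod{2\pi},\qquad\Big|\tilde J-J\mp\varepsilon\zeta_\lambda\big(\cos t-\cos(t+2a)\big)\Big|\le\omega\varepsilon. \tag{13}$$
*Here $a=a(\lambda)$, and the upper sign applies when $\lambda$ is at conjunction.*

**Proof.** The map consists of the passage along $\lambda$, followed by an excursion in $\mathcal F$ of length $S\in2\pi\mathbb N$ in $s$. We choose $m,\delta,\delta',S$ in this order. Until the last paragraph of the proof, arcs are propagated with $\varepsilon=0$ and $J=h_\lambda=h_{\lambda'}$.

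*Passage.* By Lemma 4 and compactness, for small $\delta$ the passage takes $\mathcal C$ to an arc along which $r$ and $y$ increase together. Each does so at a rate at least $c=c(m)>0$ in the original parameter, suitably oriented. For $\delta'\ll\delta$, one end lies above $z_\lambda^+$ and the other below it, by at least $c\delta/2$ in both coordinates.

*Excursion.* By Lemma 3(a), the orbit of the upper end stays above $\lambda$. The orbit of the lower end falls below $\lambda$ linearly in $s$, whereas $r=o(s)$ on $\lambda$ by (H1). For large $S$ it therefore leaves $\mathcal F$ before time $S$.

Take the maximal upper subarc whose orbits stay in $r>R$ on $[0,S]$. Since $y$ strictly decreases, an orbit that reaches $r=R$ crosses it transversally. Hence $r(S)\to R$ at the lower end of this subarc. Along the subarc $r(S)$ increases, and at the upper end it is large. So the image contains a graph over $|r-r^-_{\lambda'}|\le2\delta$.

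*Slopes.* The original parameter is expanded by at least $\kappa cS>2$. For large $S$, Lemma 3(b) then gives $0<dy/dr<B$ and $|dt/dr|<B$ on the image.

*Midpoint.* Compare the orbit ending at $r(S)=r^-_{\lambda'}$ with $\lambda'$, backwards in time. Their difference has $\delta r(S)=0$. By Lemma 3(a) and reversibility,
$$\kappa S\,|\delta y(S)|\le|\delta r(0)|=o(S).$$
Thus $|\delta y(S)|<\delta'/2$ for large $S$.

*Increments.* All errors in this paragraph are uniformly small for large $m$ and small $\delta$. The passage sweeps a polar angle close to $2\pi+2a$. By (12), the excursion contributes $O(|y_\lambda^+|+|y_{\lambda'}^-|+\delta_*)$ to both the polar angle and $\int(|U_\rho|+|U_\psi|)\,dt$, where $\delta_*\to0$ with $\delta$. This is small, which gives the first estimate in (13).

The pericenter is passed at a time close to $t_0\equiv t+\pi+a-\psi_0$. Along $\lambda$, $U_\rho$ is even and $U_\psi$ is odd in the time from pericenter. So the coefficient of $\varepsilon$ in (2) integrates, up to a small error, to
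$$-2M\sin t_0=\pm2M\sin(t+a)=\pm\zeta_\lambda\big(\cos t-\cos(t+2a)\big).$$

*Perturbation.* Now fix $S$. All the inequalities above hold with uniform margins. As $\varepsilon\to0$, compactness of $\mathcal H$ makes the pair $(\lambda,\lambda')$ uniformly close to a pair on one level. The transition map and its derivative converge uniformly, so the conclusions for $r,y,t$ persist. Equation (2) gives the second estimate in (13). Finally, $\tilde J-J=O(\varepsilon)$ in $C^1$ and the expansion exceeds $2$, so the conditions on $J$ hold on the new arc. ∎

## 8 Shadowing of energy paths

**Lemma 6.** *There is $N$ with the following property, for small $\omega$ and then small $\varepsilon$. From any admissible arc with $J\in\mathcal J$, one can make $N$ steps of Lemma 5 so that $J$ increases by at least $\varepsilon$ along every surviving orbit. One can likewise make it decrease by at least $\varepsilon$.*

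**Proof.** Fix an orbit at conjunction and one at opposition on the level of the midpoint of the arc. During a bounded number of steps, $J$ stays within $O(\sqrt\varepsilon)$ of this level. Both orbits are therefore available at every step after the first, which is prescribed by the arc.

Consider (13) without its errors, starting from the midpoint value of $t$. To go up, choose conjunction when $t\in[0,\pi)$ modulo $2\pi$, and opposition otherwise. By (H2), $t$ advances at each step by an amount that is less than $0.12$ and bounded away from zero.

The increments of $J/\varepsilon$ telescope over each run of equal choices. A complete run gains at least $2\zeta\cos0.12>\zeta$. The first step and the two incomplete runs lose at most $6\sup\zeta$ in total. Hence some $N$, independent of $\omega$, gives a total gain of at least $2$.

For the actual orbits, the error in $J/\varepsilon$ is $O(N^2\omega)$, which is less than $1$ for small $\omega$. To go down, exchange the two choices. ∎

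**Proof of Theorem 3.** We may assume that $\varphi$ is Lipschitz, and we extend it as a constant after time $1$. Put
$$Z=J-h_0-\varphi(\varepsilon^\gamma t).$$
Start with an admissible arc on which $t=0$ and $Z=0$. Apply Lemma 6 repeatedly, going up if $Z<0$ at the midpoint of the current arc and down otherwise.

Each block of $N$ steps takes bounded time and changes $J$ by $O(\varepsilon)$. Meanwhile $\varphi(\varepsilon^\gamma t)$ changes by $O(\varepsilon^\gamma)=o(\varepsilon)$. On an admissible arc, $Z$ oscillates by less than $\sqrt\varepsilon$. So whenever $|Z|>\sqrt\varepsilon$ at a point of the arc, the next block moves $Z$ towards zero along its orbit.

By induction, $|Z|\le\sqrt\varepsilon+O(\varepsilon)$ along all surviving orbits. In particular $J$ stays in $\mathcal J$, and the construction continues.

After finitely many blocks the elapsed time exceeds $\varepsilon^{-\gamma}+1$. On the compact set containing the orbits, $I=J-h_0+O(\varepsilon)$ and $\theta=t+O(\varepsilon)$. Every surviving initial point therefore belongs to $O_\varepsilon(\varphi,d)$ for small $\varepsilon$. ∎

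## 9 Appendix

### 9.1 Proof of Lemma 2

Put $\xi=\nu x$ and $\chi=t-f$, so that $\psi=\psi_0-\chi$.

**Tails.** By (8), $|\sigma-b\sin f\,(2+\cos f)|\le0.024$. Hence $|\sigma|\le1$ everywhere, and $0\le\sigma\le1.33f+0.03$ on $[0,2]$. By Lemma 1,
$$|A_1|\le w^3-1,\qquad|A_2|\le\sqrt3\,(w^2-1),\qquad|A_3|\le\big(1+\tfrac32x|\cos f|\big)(w^2-1). \tag{14}$$
The factor $1+\frac32x|\cos f|$ is at most $1.6$ for $f\ge1$, and at most $1.2$ for $f\ge\pi/2$.

The following integrands are convex in $f$, so the trapezoidal rule bounds their integrals from above. We use step $0.25$ in the first two rows, with a last step of $0.2$, and step $0.2$ in the third.

| $x$ | interval | $\int(w^2-1)\,df<$ | $\int(w^3-1)\,df<$ |
|---|---|---|---|
| $\hat x$ | $[1,3.2]$ | 4.2 | 11.2 |
| $\hat x$ | $[1.5,3.2]$ | 1.3 | 2.5 |
| $\bar x+0.0014$ | $[2,3.2]$ | 0.282 | 0.47 |

**Enclosure at conjunction.** On $[0,1]$, (5) and (8) give $|x-\bar x|\le0.0095$. Since $t'/\bar t'=(G/L)(\bar x/x)^2$,
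$$|\xi-\bar x|\le0.01,\qquad|t-\bar t|\le0.034\,\bar t\qquad(0\le f\le1). \tag{15}$$

**Enclosure at opposition.** On $[0,1.5]$, the same estimates give $|x-\bar x|\le0.0114$ and $t\le1.055\,\bar t$. Thus $-1.5\le\chi\le0.67$, and $\cos\psi\le0$. On this interval (3) gives $|W_\psi|/x\le1.01\mu$ and $|W+xW_x|\le2\mu$.

Adding the tails from $f=1.5$, we get $\int|W_\psi|/x\le2.82\mu$ and $\int|W+xW_x|\le4.3\mu$. Hence $|L-G|\le0.0004$ and $\int|F|\le0.00052$. Estimate (7), where now $|xW|\le\mu$, gives $|x_0-2b|\le0.0003$. So (5) yields $|x-\bar x|\le0.0014$ along the whole orbit, and
$$|\xi-\bar x|\le0.002,\qquad|t-\bar t|\le0.012\,\bar t\qquad(0\le f\le2). \tag{16}$$

**Bounds on $K$.** By Lemma 1, the integrand of $K$ with respect to $f$ is at most $2\mu(w+w^2+w^3)/L$. So (6) gives $K\le800\mu/1.498<0.112$.

At opposition, for $f\le1.5$, we use instead
$$|\nabla U_\psi|\le2\mu\nu\big(|q+\mu p|^{-3}+|q-\nu p|^{-3}\big)\le4.01\mu x^3,\qquad x\ge0.47 .$$
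With the tail from $f=1.5$, this gives $K\le(12.8+19.1)\mu/1.5<22\mu$.

**The integrands.** Put $D=1-2\xi\cos\psi+\xi^2$, $Q=D^{-3/2}$ and $\bar Q=1-Q$. The second term of $W$ in (3) contributes less than $0.002$ to each $A_i$. The first term contributes $\nu\tilde A_1$, $\nu\tilde A_2$ and $\tilde A_3$, where a factor $\nu$ is absorbed into $\sigma$.

At conjunction,
$$\begin{aligned}
\tilde A_1&=Q\,(\cos\chi-3\xi\sin^2\chi/D)-\cos\chi,\\
\tilde A_2&=Q\,[(\cos\chi-\xi)\cos t+2\sin t\sin\chi]-(\cos f+\sin t\sin\chi),\\
\tilde A_3&=Q\,[(1-\xi\cos\chi)\cos f+\sigma\sin\chi]-(1+2\xi\cos\chi)\cos f-\sigma\sin\chi.
\end{aligned}$$
At opposition,
$$\begin{aligned}
\tilde A_1&=\bar Q\cos\chi-3\xi Q\sin^2\chi/D,\\
\tilde A_2&=\bar Q\,(\cos f+\sin t\sin\chi)-\xi Q\cos t,\\
\tilde A_3&=[(3-\bar Q)\xi\cos\chi-\bar Q]\cos f+\sigma\bar Q\sin\chi.
\end{aligned}$$

In the table, the ranges of $\xi$, $t$ and $\chi$ come from (15) and (16). Each lower bound results from inserting the worst endpoints into the formulas as grouped above. The entry marked † uses $\sin^2\chi\le D$. The entries marked ‡ use the majorants (14), which hold for $\tilde A_i$ with $\xi$ in place of $x$.

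| $f$ | $\xi$ | $t$ | $\chi$ | $D$ | $\tilde A_1\ge$ | $\tilde A_2\ge$ | $\tilde A_3\ge$ |
|---|---|---|---|---|---|---|---|
| *Conjunction* | | | | | | | |
| 0, .2 | .864, .893 | 0, .178 | −.035, 0 | .0114, .0197 | 250 | 32 | 31 |
| .2, .4 | .838, .885 | .165, .363 | −.062, 0 | .0132, .0297 | 42 | 10 | 10 |
| .4, .6 | .795, .859 | .338, .563 | −.075, 0 | .0198, .047 | 24 | 2 | 2 |
| .6, .8 | .738, .816 | .525, .790 | −.075, 0 | .0338, .074 | 28 | 0 | 0 |
| .8, 1 | .669, .760 | .737, 1.059 | −.063, .059 | .057, .113 | 20 | −1 | −1 |
| *Opposition* | | | | | | | |
| 0, .4 | .846, .885 | 0, .355 | −.06, 0 | 3.40, 3.56 | .83 | .61 | .83 |
| .4, .8 | .746, .851 | .346, .773 | −.07, 0 | 3.04, 3.43 | .80 | .37 | .47 |
| .8, 1 | .677, .752 | .754, 1.037 | −.05, .04 | 2.81, 3.07 | .78 | .27 | .31 |
| 1, 1.2 | .599, .683 | 1.01, 1.37 | .01, .17 | 2.53, 2.84 | .73 | .18 | .18 |
| 1.2, 1.4 | .514, .604 | 1.33, 1.80 | .13, .40 | 2.21, 2.57 | .60 | .16 | .05 |
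| 1.4, 1.6 | .426, .519 | 1.75, 2.41 | .35, .81 | 1.76, 2.25 | .19 | .13 | −.02 |
| 1.6, 1.7 | .382, .431 | 2.34, 2.82 | .74, 1.12 | 1.47, 1.83 | −.21 | .14 | −.05 |
| 1.7, 1.8 | .339, .387 | 2.74, 3.33 | 1.04, 1.53 | 1.14, 1.55 | −.83 | −.04 | −.09 |
| 1.8, 1.9 | .296, .344 | 3.24, 3.99 | 1.44, 2.09 | .77, 1.21 | −1.66† | −.13 | −.69 |
| 1.9, 2 | .255, .301 | 3.88, 4.86 | 1.98, 2.86 | .51, .87 | −1.93‡ | −.01 | −1.26‡ |

**Conclusion.** At conjunction the three lower sums are $72.8$, $8.6$ and $8.4$. By (14), the tails are at most $11.2$, $7.3$ and $6.8$. The weights $G/L$, $\nu G/L$ and $G^2/L^2$ are within $1\%$ of one. So (10) gives
$$G\Theta>60\mu,\qquad GM>\mu,\qquad\sin a>\mu .$$

At opposition the lower sums are $0.649$, $0.536$ and $0.415$, and the tails are at most $0.47$, $0.489$ and $0.339$. The weights are within $0.1\%$ of one. Allowing $0.004$ for the second term of (3), we obtain
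$$G\Theta>0.17\mu,\qquad GM>0.04\mu,\qquad\sin a>0.06\mu .$$
These inequalities prove the lemma. ∎
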